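\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\E{\mathbb{E}}
\newcommand\V{\mathbb{V}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cS{{\mathcal S}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ides}{ides}

\begin{document}

\title[Limit theorems in finite Coxeter groups]{A short proof of the limit theorems for \\ inversions and descents in finite Coxeter groups}
\author{Claude}
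\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahle and Stump determined the sequences of finite Coxeter groups along which the numbers of inversions and descents of a random element obey central and local limit theorems.
Their argument for descents rests on the real-rootedness of Eulerian polynomials, which was established type by type.
We give a direct proof for all types at once by pairing each element $w$ with $ws$ for a simple reflection~$s$.
For inversions, one zero of the characteristic function replaces a computation with cumulants.
The pairing also yields the variance and the central limit theorem for the double-Eulerian distribution.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The numbers of inversions and of descents of a large random permutation are approximately normal.
Both statistics make sense in every finite Coxeter group, but there large dihedral factors can destroy normality.
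The main result of Kahle and Stump \cite[Theorems~6.1 and~6.2, Corollary~6.8]{KS} says exactly when it survives.
Inversions are asymptotically normal precisely if the largest degree is negligible against the standard deviation, and descents precisely if the variance tends to infinity.
In both cases a local limit theorem then holds as well.
We reprove all of this, with no assumption on the ranks of the groups.

The deep ingredient in~\cite{KS} is that the descent generating function has only real roots.
It gives both a decomposition into independent Bernoulli variables and the log-concavity required by Bender's local limit theorem~\cite{Bender}.
Brenti~\cite{Brenti} established real-rootedness case by case outside type~$D$, and type~$D$ stayed open for two decades until the work of Savage and Visontai~\cite{SV}.
Meier and Stump~\cite{MS} later derived the central limit theorem from the dependency graph theorem instead.
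Their proof is for Weyl groups, where the variance has the order of the rank, and it does not address the local limit theorem.

We use none of these theorems.
We look only at how the number of descents changes between $w$ and~$ws$.
This change is bounded, and the changes at distant nodes of the Coxeter diagram are independent.
Applying one reflection at a time shows that the characteristic function almost solves the differential equation of the Gaussian, which gives the central limit theorem.
Applying many distant reflections at once shows that it decays, which gives the local limit theorem.
For inversions we keep the classical product formula and Lindeberg's theorem, as in~\cite{KS}.
The necessity of the condition, obtained there from fourth and sixth cumulants, is here read off from a zero of the characteristic function.

As a by-product we treat descents plus inverse descents.
Their variance is found in~\cite{KS} by enumeration in the classical types and by computer in the exceptional ones.
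Their central limit theorem, asked for in \cite[Problem~6.10]{KS}, was proved by Br\"uck--R\"ottger~\cite{BR} and F\'eray~\cite{Feray} on top of separate results for type~$A$ \cite{Vatutin,CD} and types~$B$ and~$D$ \cite{Roettger}.
Both follow here from the same pairing.

\medskip

Several of the ideas have precedents.
Passing from $w$ to $ws$ underlies the size-bias couplings of He~\cite{He} and Sun~\cite{Sun}, see also~\cite{CV}, and Sun notes that the resulting change in descents is local.
The differential equation is Tikhomirov's form~\cite{Tikhomirov} of Stein's method~\cite{Stein}.
For Weyl groups, the independence and the covariances that we read off from a Gaussian vector are in~\cite{MS}.
A local limit theorem for descents of permutations is derived from conditional independence in~\cite{CCHT}, and limit laws for generating functions with all zeros on the unit circle are studied in~\cite{HZ}.
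Finally, Renteln~\cite{Renteln} determines the spectrum of a matrix built from descents without the classification.
This is closely related to Theorem~\ref{thm:desides}, and we claim no priority for proving that formula uniformly.

\medskip

Section~\ref{sec:setup} fixes notation and proves two basic lemmas.
Sections~\ref{sec:inv}, \ref{sec:des} and~\ref{sec:desides} treat the three distributions on a fixed group, and Section~\ref{sec:limits} contains the limit theorems.
The main result consists of Theorems~\ref{thm:CLTinv} and~\ref{thm:CLTdes} and Corollary~\ref{cor:LLT}.
Its proof does not use Section~\ref{sec:desides}.

\section{Coxeter group statistics and random signs}
\label{sec:setup}

Let $(W,\cS)$ be a finite Coxeter group of rank $n\ge1$, acting on a Euclidean space~$V$ of dimension~$n$ with root system $\Phi=\Phi^+\sqcup\Phi^-$.
The simple roots $\Delta=\{\alpha_s\mid s\in\cS\}$ are unit vectors with $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m(s,t))$, where $m(s,t)$ is the order of~$st$.
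We call $s\in\cS$ a \emph{descent} of~$w$ if $w(\alpha_s)\in\Phi^-$, write $\des(w)$ for the number of descents, and put
\[
  \ides(w)=\des(w^{-1}),\qquad \inv(w)=\#\{\beta\in\Phi^+\mid w(\beta)\in\Phi^-\}.
\]
Functions on~$W$ are regarded as random variables under the uniform measure.
The laws of $\inv$, $\des$ and $\des+\ides$ are the \emph{Mahonian}, \emph{Eulerian} and \emph{double-Eulerian distributions}.
Each of these statistics is a sum of independent contributions from the irreducible components of~$W$.
For a statistic~$X$ with mean~$\mu$ and variance $\sigma^2>0$ we write
\[
  \psi_X(u)=\E\big(e^{iu(X-\mu)/\sigma}\big).
\]

We use the following textbook facts, see \cite[Sections~1.4, 1.12, 2.7, 3.15, 3.16 and~3.18]{Humphreys}.
Only the first two are needed for descents.
\begin{enumerate}[(C1)]
  \item $W$ acts simply transitively on the chambers. A simple reflection~$s$ changes the sign of $\pm\alpha_s$ and of no other root.
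  \item Each component of the Coxeter diagram is a tree in which every node has at most three neighbors and at most one edge has a label larger than~$3$.
  \item The degrees $d_1,\dots,d_n\ge2$ of~$W$ satisfy $\sum_{w}z^{\inv(w)}=\prod_{j}(1+z+\dots+z^{d_j-1})$.
  \item If $W$ is irreducible, a product of all simple reflections fixes no nonzero vector, and its order~$h$, the \emph{Coxeter number}, satisfies $|\Phi|=nh$.
\end{enumerate}

Let $\eps_s(w)=1$ if $s$ is a descent of~$w$, and $\eps_s(w)=-1$ otherwise.
For $F:W\to\CC$ define
\[
  \partial_sF(w)=\eps_s(w)\big(F(w)-F(ws)\big).
\]
Since $\eps_s(ws)=-\eps_s(w)$, the function $\partial_sF$ has the same value at $w$ and at~$ws$.

\begin{lemma}
\label{lem:pairing}
Every $F:W\to\CC$ satisfies
\[
  \E\big((\des-\tfrac n2)F\big)=\frac14\sum_{s\in\cS}\E(\partial_sF).
\]
\end{lemma}

\begin{proof}
Substituting $ws$ for~$w$ gives $\E(\eps_s(w)F(ws))=-\E(\eps_sF)$, so $\E(\partial_sF)=2\E(\eps_sF)$.
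Now sum over~$s$ and use $\des-\frac n2=\frac12\sum_s\eps_s$.
\end{proof}

\begin{lemma}
\label{lem:gauss}
Let $g$ be a standard Gaussian vector in~$V$.
Then $(\sgn w(\beta))_{\beta\in\Phi}$ has the same law as $(\sgn\langle\beta,g\rangle)_{\beta\in\Phi}$.
In particular, for pairwise orthogonal subspaces $U_1,\dots,U_r$ of~$V$, the $r$ sign patterns $(\sgn w(\beta))_{\beta\in\Phi\cap U_j}$ are independent.
\end{lemma}

\begin{proof}
Almost surely, exactly one $w\in W$ moves $g$ into the open fundamental chamber.
This $w$ is uniform because the law of~$g$ is $W$-invariant.
The sign of the root $w(\beta)$ is that of $\langle w(\beta),w(g)\rangle=\langle\beta,g\rangle$.
Finally, the projections of~$g$ to pairwise orthogonal subspaces are independent.
\end{proof}

\section{The Mahonian distribution}
\label{sec:inv}

\begin{theorem}
\label{thm:inv}
The statistic $\inv$ has mean $\frac12\sum_j(d_j-1)$ and variance $\sigma^2=\frac1{12}\sum_j(d_j^2-1)$.
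If $D$ is the largest degree, then $\psi_{\inv}(2\pi\sigma/D)=0$.
If moreover $D\le\sigma$, then
\begin{equation}
\label{eq:invdecay}
  |\psi_{\inv}(u)|\le(1+u^2/18)^{-1}\qquad\text{for }|u|\le\pi\sigma.
\end{equation}
\end{theorem}

The bound~\eqref{eq:invdecay} serves only for the local limit theorem.

\begin{proof}
By (C3), $\inv$ is distributed as a sum of independent variables that are uniform on $\{0,\dots,d_j-1\}$.
These have means $(d_j-1)/2$ and variances $v_j=(d_j^2-1)/12$.
The zero of $\psi_{\inv}$ comes from the root $z=e^{2\pi i/D}$ of the product in~(C3).

For~\eqref{eq:invdecay}, let $x=|u|/(2\sigma)\in(0,\pi/2]$, so that $|\psi_{\inv}(u)|=\prod_j|\sin(d_jx)/(d_j\sin x)|$.
We may assume that no factor vanishes.
For $d=d_j$, the expansion $1/\sin^2y=\sum_{\ell\in\ZZ}(y-\ell\pi)^{-2}$ gives
\[
  \frac{d^2}{\sin^2(dx)}-\frac1{\sin^2x}=\sum_{\ell\notin d\ZZ}\Big(x-\frac{\ell\pi}{d}\Big)^{-2}\ge\frac{d^2}{\pi^2},
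\]
because $|x-\ell\pi/d|\le\pi/d$ holds for two consecutive integers~$\ell$, and $d$ does not divide both.
Multiply by $\sin^2x\ge u^2/(\pi\sigma)^2$ and note that $d_j^2/\pi^4\ge v_j/9$.
This yields the first inequality in
\[
  |\psi_{\inv}(u)|^{-2}\ge\prod_j\Big(1+\frac{v_ju^2}{9\sigma^2}\Big)\ge\prod_j\Big(1+\frac{u^2}{18}\Big)^{2v_j/\sigma^2}=\Big(1+\frac{u^2}{18}\Big)^2.
\]
The second is Bernoulli's inequality, which applies since $2v_j\le D^2\le\sigma^2$.
\end{proof}

\section{The Eulerian distribution}
\label{sec:des}

\begin{theorem}
\label{thm:des}
The statistic $\des$ has mean $n/2$ and variance
\[
  \sigma^2=\frac14\sum_{s,t\in\cS}\Big(\frac2{m(s,t)}-1\Big).
\]
If $W$ is irreducible with $n\ge2$ and largest label~$m$, then $\sigma^2=(n-2)/12+1/m$.
\end{theorem}

\begin{proof}
The mean is the case $F=1$ of Lemma~\ref{lem:pairing}, and $\sigma^2=\frac14\sum_{s,t}\E(\eps_s\eps_t)$.
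The roots $\alpha_s$ and $\alpha_t$ enclose the angle $\pi-\pi/m(s,t)$, so the random hyperplane $g^\perp$ separates them with probability $1-1/m(s,t)$.
By Lemma~\ref{lem:gauss}, $\E(\eps_s\eps_t)=2/m(s,t)-1$, which is Sheppard's formula for Gaussian signs.
In the irreducible case, (C2) gives $4\sigma^2=n-\frac23(n-2)+2(\frac2m-1)$.
\end{proof}

The limit theorems for descents are governed by the increments
\[
  \gamma_s=\partial_s\des.
\]
Call two nodes of the Coxeter diagram \emph{far} if no path with at most three edges joins them.
By (C2), each node is far from all but at most $1+3+6+12=22$ nodes, itself included.

\begin{lemma}
\label{lem:increments}
The increments have the following properties.
\begin{enumerate}[\rm(a)]
  \item If $s$ has $r$ neighbors, then $\gamma_s$ is an integer with $1-r\le\gamma_s\le1$. Also, $\sum_s\E(\gamma_s)=4\sigma^2$.
  \item If $J$ is a set of pairwise far nodes, then the $\gamma_s$ with $s\in J$ are independent, and
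  \[
    \des\Big(w\prod_{s\in I}s\Big)=\des(w)-\sum_{s\in I}\eps_s(w)\gamma_s(w)\qquad\text{for all }I\subseteq J.
  \]
  \item $\sum_s\E(\gamma_s^2)\le144\sigma^2$ and $\V\big(\sum_s\gamma_s\big)\le22\cdot144\sigma^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $\gamma_s(w)=\gamma_s(ws)$, we may assume that $s$ is a descent of~$w$, so that $\gamma_s(w)=\des(w)-\des(ws)$.
For $t\ne s$,
\[
  ws(\alpha_t)=w(\alpha_t)+2\cos(\pi/m(s,t))\,w(\alpha_s).
\]
The cosine is nonnegative, and it vanishes unless $t$ is a neighbor of~$s$.
Hence passing from $w$ to $ws$ removes the descent~$s$, keeps all other descents, and creates new ones only at neighbors of~$s$.
The formula for the sum is Lemma~\ref{lem:pairing} with $F=\des$.

(b) Let $U_s$ be spanned by the $\alpha_t$, where $t$ is $s$ or a neighbor of~$s$.
Only such~$t$ contribute to $\eps_s(w)\gamma_s(w)=\des(w)-\des(ws)$, and both $\alpha_t$ and $s(\alpha_t)$ lie in~$U_s$.
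So $\eps_s$ and $\gamma_s$ depend only on the signs of $w(\beta)$ for $\beta\in\Phi\cap U_s$.
The spaces $U_s$ with $s\in J$ are pairwise orthogonal, and Lemma~\ref{lem:gauss} gives the independence.
Moreover, each $s'\in J\setminus\{s\}$ fixes $U_s$ pointwise, so $\eps_s\gamma_s$ is unchanged by $w\mapsto ws'$.
The formula follows on multiplying by the elements of~$I$ one at a time.

(c) Both sides of the first inequality are additive over components, so let $W$ be irreducible.
If $n\le2$, then $\gamma_s\in\{0,1\}$ and $\sum_s\E(\gamma_s^2)=4\sigma^2$ by~(a).
If $n\ge3$, then $\sum_s\gamma_s^2\le4n$ by~(a), while $\sigma^2\ge(n-2)/12\ge n/36$.
For the second inequality, $\Cov(\gamma_s,\gamma_t)$ vanishes for far nodes by~(b), and is at most $\frac12\E(\gamma_s^2+\gamma_t^2)$ otherwise.
Thus $\V(\sum_s\gamma_s)\le22\sum_s\E(\gamma_s^2)$.
\end{proof}

The next bound, like~\eqref{eq:invdecay}, serves only for the local limit theorem.

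\begin{proposition}
\label{prop:desdecay}
For $|u|\le\pi\sigma$ we have $|\psi_{\des}(u)|\le e^{-u^2/(11\pi^2)}$.
\end{proposition}

\begin{proof}
Let $p_s=\Prob(\gamma_s=1)$.
By Lemma~\ref{lem:increments}(a), $p_s\ge\E(\gamma_s)$ and hence $\sum_sp_s\ge4\sigma^2$.
A greedy coloring divides $\cS$ into at most $22$ sets of pairwise far nodes.
One of them, say~$J$, has $\sum_{s\in J}p_s\ge2\sigma^2/11$.

Put $\theta=u/\sigma$.
For each $I\subseteq J$ the element $w\prod_{s\in I}s$ is again uniform.
Averaging over all~$I$ and using Lemma~\ref{lem:increments}(b), we get
\[
  |\psi_{\des}(u)|=\Big|\E\Big(e^{i\theta\des}\prod_{s\in J}\frac{1+e^{-i\theta\eps_s\gamma_s}}2\Big)\Big|
  \le\prod_{s\in J}\E\Big|\cos\frac{\theta\gamma_s}2\Big|
  \le\prod_{s\in J}\Big(1-p_s\Big(1-\cos\frac\theta2\Big)\Big).
\]
The claim follows from $1-y\le e^{-y}$ and $1-\cos(\theta/2)\ge\theta^2/(2\pi^2)$ for $|\theta|\le\pi$.
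\end{proof}

\section{The double-Eulerian distribution}
\label{sec:desides}

\begin{theorem}
\label{thm:desides}
If $W$ is irreducible, then $\des+\ides$ has mean~$n$ and variance $2\V(\des)+n/h$.
\end{theorem}

The Coxeter number enters through the sizes of the $W$-orbits of roots.
These are classical, compare \cite{Steinberg} and \cite[Chapter~VI, \S1.11]{Bourbaki}, and we include the standard argument.

\begin{lemma}
\label{lem:orbit}
If $W$ is irreducible, then $\Prob(w(\alpha_s)\in\pm\Delta)=2/h$ for each $s\in\cS$.
\end{lemma}

\begin{proof}
Let $c=s_1\cdots s_n$ be a product of all simple reflections.
The sum of a $\langle c\rangle$-orbit of roots is fixed by~$c$ and thus is zero.
So the orbit contains roots of both signs, and hence a positive root that $c$ makes negative.
By (C1), this is one of the roots $\beta_j=s_n\cdots s_{j+1}(\alpha_{s_j})$.
A $W$-orbit~$O$ with $n_O$ simple roots contains at most $n_O$ of the~$\beta_j$, so $|O|\le n_Oh$.
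These inequalities add up to the equality $|\Phi|=nh$, and therefore $|O|=n_Oh$ for every~$O$.
Now $w(\alpha_s)$ is uniform on the orbit $O=-O$ of~$\alpha_s$, which has $2n_O$ elements in $\pm\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:desides}]
By (C1), the roots $w^{-1}(\alpha_t)$ and $sw^{-1}(\alpha_t)$ have the same sign unless $w(\alpha_s)=\pm\alpha_t$.
In that case $t$ is a descent of exactly one of $w^{-1}$ and $(ws)^{-1}$, namely of $w^{-1}$ if and only if $\eps_s(w)=1$.
So $\partial_s\ides$ is the indicator $\chi_s$ of the event $w(\alpha_s)\in\pm\Delta$.
With $M=\sum_s\chi_s$, Lemma~\ref{lem:pairing} gives $\Cov(\des,\ides)=\E(M)/4$.
Since $\des$ and $\ides$ have the same law, their sum has mean~$n$ and
\begin{equation}
\label{eq:desides}
  \V(\des+\ides)=2\V(\des)+\E(M)/2.
\end{equation}
This holds for every~$W$.
If $W$ is irreducible, then $\E(M)=2n/h$ by Lemma~\ref{lem:orbit}.
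\end{proof}

\section{Limit theorems}
\label{sec:limits}

Let $X_1,X_2,\dots$ be integer-valued random variables with means $\mu_k$ and variances $\sigma_k^2>0$.
The sequence \emph{satisfies the CLT} if $(X_k-\mu_k)/\sigma_k$ tends in distribution to the standard normal law.
It \emph{satisfies the LLT} if
\begin{equation}
\label{eq:LLT}
  \sup_{x\in\RR}\Big|\sigma_k\Prob\big(X_k=\lfloor\sigma_kx+\mu_k\rfloor\big)-\frac{1}{\sqrt{2\pi}}e^{-x^2/2}\Big|\longrightarrow0.
\end{equation}
Below, $W^{(1)},W^{(2)},\dots$ is an arbitrary sequence of nontrivial finite Coxeter groups.
The first three statements are due to Kahle and Stump~\cite{KS} for sequences of increasing rank.

\begin{theorem}
\label{thm:CLTinv}
Let $X_k$ be the statistic $\inv$ on $W^{(k)}$, and let $D_k$ be the largest degree of~$W^{(k)}$.
The CLT holds if and only if $D_k/\sigma_k\to0$.
\end{theorem}

\begin{theorem}
\label{thm:CLTdes}
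Let $X_k$ be the statistic $\des$ on $W^{(k)}$.
The CLT holds if and only if $\sigma_k\to\infty$.
\end{theorem}

\begin{corollary}
\label{cor:LLT}
In both theorems the CLT implies the LLT.
Moreover, the error in the CLT controls the error in the LLT, uniformly over all groups: for every $\eta>0$ there is a $\delta>0$ such that the supremum in~\eqref{eq:LLT} is below~$\eta$ whenever the distribution function of $(X_k-\mu_k)/\sigma_k$ is everywhere within~$\delta$ of the standard normal one.
\end{corollary}

The same method gives the theorem of Br\"uck--R\"ottger~\cite{BR} and F\'eray~\cite{Feray}.

\begin{theorem}
\label{thm:CLTdesides}
Let $X_k$ be the statistic $\des+\ides$ on $W^{(k)}$.
The CLT holds if and only if $\sigma_k\to\infty$.
\end{theorem}

\subsection{Criteria for limit theorems}

We quote two standard results \cite[Chapter~15]{Klenke}.
By L\'evy's continuity theorem, the CLT holds if and only if $\psi_{X_k}(u)\to e^{-u^2/2}$ for all~$u$, and this convergence is then uniform on bounded intervals.
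By Lindeberg's theorem, the CLT holds if $X_k$ is a sum of independent variables that are all bounded in absolute value by some~$b_k$ with $b_k/\sigma_k\to0$.
The next lemma is routine.

\begin{lemma}
\label{lem:fourier}
Let $X_k$ be a sequence of integer-valued random variables satisfying the CLT.
\begin{enumerate}[\rm(a)]
  \item We have $\sigma_k\to\infty$.
  \item If there is an integrable function~$G$ on~$\RR$ with $|\psi_{X_k}(u)|\le G(u)$ for all large~$k$ and all $|u|\le\pi\sigma_k$, then the LLT holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $|\psi_{X_k}|=1$ at the multiples of $2\pi\sigma_k$, one of which lies in $[1,1+2\pi\sigma_k]$.
A bounded subsequence of $\sigma_k$ would contradict uniform convergence on bounded intervals.

(b) For $\ell\in\ZZ$ and $y=(\ell-\mu_k)/\sigma_k$, Fourier inversion gives
\[
  \sigma_k\Prob(X_k=\ell)-\frac{e^{-y^2/2}}{\sqrt{2\pi}}
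  =\frac1{2\pi}\int_\RR e^{-iuy}\Big(\psi_{X_k}(u)\mathbf 1_{\{|u|\le\pi\sigma_k\}}-e^{-u^2/2}\Big)\,du.
\]
By (a) and dominated convergence, this tends to~$0$ uniformly in~$\ell$.
For $\ell=\lfloor\sigma_kx+\mu_k\rfloor$ we have $|x-y|\le1/\sigma_k\to0$, and the normal density is uniformly continuous.
\end{proof}

The following proposition turns Lemma~\ref{lem:pairing} into a central limit theorem.

\begin{proposition}
\label{prop:ode}
Let $Y:W\to\RR$ have mean~$0$ and variance $\sigma^2>0$.
Suppose that for some $0<a\le1$ and $K>0$,
\begin{gather}
  \E\big(Yf(Y)\big)=a\sum_s\E\big(\partial_sf(Y)\big)\quad\text{for all }f:\RR\to\CC, \label{eq:stein}\\
  \sum_s\E\big((\partial_sY)^2\big)\le K\sigma^2,\qquad \V\Big(\sum_s\partial_sY\Big)\le K\sigma^2. \label{eq:bounds}
\end{gather}
Then $|\psi_Y(u)-e^{-u^2/2}|\le(\sqrt K\,u^2+K|u|^3)/\sigma$ for all $u\in\RR$.
\end{proposition}

\begin{proof}
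Put $\Gamma=a\sum_s\partial_sY$ and $\theta=u/\sigma$.
Taking $f(y)=y$ in~\eqref{eq:stein} shows $\E(\Gamma)=\sigma^2$.
Since $Y(ws)=Y(w)-\eps_s(w)\partial_sY(w)$, we have
\[
  \partial_se^{i\theta Y}=\eps_s\big(1-e^{-i\theta\eps_s\partial_sY}\big)e^{i\theta Y},
\]
which differs from $i\theta(\partial_sY)e^{i\theta Y}$ by at most $\theta^2(\partial_sY)^2$.
Taking $f(y)=e^{i\theta y}$ therefore gives
\[
  \psi_Y'(u)=\frac i\sigma\,\E\big(Ye^{i\theta Y}\big)=-\frac u{\sigma^2}\,\E\big(\Gamma e^{i\theta Y}\big)+R,\qquad |R|\le\frac{Ku^2}\sigma.
\]
As $\E|\Gamma-\sigma^2|\le\V(\Gamma)^{1/2}\le\sqrt K\,\sigma$, we obtain $|\psi_Y'(u)+u\psi_Y(u)|\le(\sqrt K\,|u|+Ku^2)/\sigma$.
It remains to insert this into
\[
  \psi_Y(u)-e^{-u^2/2}=\int_0^ue^{(v^2-u^2)/2}\big(\psi_Y'(v)+v\psi_Y(v)\big)\,dv. \qedhere
\]
\end{proof}

\subsection{Proofs of the limit theorems}

\begin{proof}[Proof of Theorem~\ref{thm:CLTinv}]
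By (C3), $X_k$ is distributed as a sum of independent variables bounded by~$D_k$, so $D_k/\sigma_k\to0$ implies the CLT.
Conversely, under the CLT the functions $\psi_{X_k}$ converge uniformly on bounded intervals to $e^{-u^2/2}$, which has no zero.
Their zeros $2\pi\sigma_k/D_k$ from Theorem~\ref{thm:inv} must then tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLTdes}]
Necessity is Lemma~\ref{lem:fourier}(a).
On any finite Coxeter group, $Y=\des-n/2$ satisfies~\eqref{eq:stein} with $a=1/4$ by Lemma~\ref{lem:pairing}, and~\eqref{eq:bounds} with $K=22\cdot144$ by Lemma~\ref{lem:increments}(c).
So $\sigma_k\to\infty$ implies $\psi_{X_k}(u)\to e^{-u^2/2}$ by Proposition~\ref{prop:ode}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LLT}]
Apply Lemma~\ref{lem:fourier}(b).
For descents, $G$ is provided by Proposition~\ref{prop:desdecay}.
For inversions it is provided by~\eqref{eq:invdecay}, since $D_k\le\sigma_k$ for large~$k$ by Theorem~\ref{thm:CLTinv}.
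If the last assertion failed for some~$\eta$, then counterexamples for $\delta=1,\frac12,\frac13,\dots$ would form a sequence of groups satisfying the CLT but not the LLT.
\end{proof}

This completes the proof of the main result, and only the by-product remains.

\begin{proof}[Proof of Theorem~\ref{thm:CLTdesides}]
Necessity is again Lemma~\ref{lem:fourier}(a).
The function $Y=\des+\ides-n$ is invariant under $w\mapsto w^{-1}$, so $\E(Yf(Y))=2\E\big((\des-\frac n2)f(Y)\big)$.
Hence~\eqref{eq:stein} holds with $a=1/2$, and it suffices to verify~\eqref{eq:bounds} with an absolute constant~$K$.
In the notation of Section~\ref{sec:desides} we have $\partial_sY=\gamma_s+\chi_s$, so
\[
  \sum_s\E\big((\partial_sY)^2\big)\le2\sum_s\E(\gamma_s^2)+2\E(M),\qquad
  \V\Big(\sum_s\partial_sY\Big)\le2\V\Big(\sum_s\gamma_s\Big)+2\V(M).
\]
By Lemma~\ref{lem:increments}(c) and~\eqref{eq:desides}, all terms on the right other than $\V(M)$ are at most absolute multiples of~$\V(Y)$.

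We claim that $\V(M)\le36\V(Y)$.
Both sides are additive over components, so let $W$ be irreducible.
From $0\le M\le n$ we get $\V(M)\le n\E(M)$.
If $n\le2$, this is at most $4\V(Y)$ by~\eqref{eq:desides}.
If $n\ge3$, note that each of the $n(n+1)/2$ paths $t_1,\dots,t_r$ in the diagram is the support of the positive root $t_r\cdots t_2(\alpha_{t_1})$.
So $h>n$ by~(C4), and
\[
  n\E(M)=2n^2/h\le2n\le72\V(\des)\le36\V(Y). \qedhere
\]
\end{proof}

\end{document}
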